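\documentclass[oneside,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[tm]{Remark}
\newtheorem{construction}[tm]{Construction}

\newcommand{\Aone}{{\mathbb{A}^{1}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\KMW}{\mathrm{K}^{\mathrm{MW}}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\proj}{\mathrm{pr}}
\newcommand{\rC}{\widetilde{C}}
\newcommand{\rH}{\widetilde{H}^{\Aone}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
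\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tel}{Tel}

\begin{document}

\title{Simplicial EHP Sequences for All Connected Motivic Spheres at All Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F42, 55Q40, 55Q25; Secondary 55P60, 55Q15}

\begin{abstract}
We determine, for every connected motivic sphere $X=S^n\wedge\Gm^{\wedge q}$ over a perfect field, exactly when the sequences of James and Toda are local $\Aone$-fiber sequences. In particular $X\to\Omega\Sigma X\to\Omega\Sigma X^{\wedge 2}$ is a $2$-local fiber sequence for all $n\ge1$, and there is no such sequence when $n=0$ and $q\ge2$. If the field is formally real and $q$ is odd, then both of Toda's odd-primary sequences fail, and we construct replacements. This gives an EHP spectral sequence for every connected sphere at every prime. To treat $n=1$, we prove that all connected motivic spheres are nilpotent.
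\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $J(X)$ for the James construction on a pointed connected simplicial set $X$, and $J_r(X)$ for the subspace of words of length at most $r$. Then $J(X)$ is a model for $\Omega\Sigma X$, and the inclusion of $J_1(X)=X$ is the suspension map. Unstable homotopy groups of spheres can be calculated by induction on the dimension, using three natural sequences. The first is due to James \cite{James}:
\begin{equation}\label{eq:J}
X\longrightarrow\Omega\Sigma X\longrightarrow\Omega\Sigma X^{\wedge2}.
\end{equation}
It is a fiber sequence for odd spheres, and a $2$-local fiber sequence for even spheres. The other two depend on an odd prime $p$ and are due to Toda \cite{Toda}:
\begin{gather}
J_{p-1}(X)\longrightarrow\Omega\Sigma X\longrightarrow\Omega\Sigma X^{\wedge p},\label{eq:T1}\\
X\longrightarrow\Omega J_{p-1}(\Sigma X)\longrightarrow\Omega\Sigma^{p-1}X^{\wedge p}.\label{eq:T2}
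\end{gather}
These are $p$-local fiber sequences for even and for odd spheres respectively.

The same sequences can be formed in $\Aone$-homotopy theory over a perfect field $k$, where the spheres are
\[ S^{n+q\alpha}=S^n\wedge\Gm^{\wedge q},\qquad n,q\ge0. \]
Wickelgren and Williams \cite[Theorems 1.1 and 1.3]{WW} proved that \eqref{eq:J} is a $2$-local $\Aone$-fiber sequence when $n\ge2$, and gave a sufficient condition for it to be a $P$-local one for a set of primes $P$. They left the odd-primary sequences open. Asok, Bachmann and Hopkins \cite[Proposition 6.8]{ABH} obtained the $2$-local sequence for $\PP^1\simeq S^{1+\alpha}$. Their argument needs the sphere to be nilpotent, and they point out that this prevents it from being carried much further. Recently Bachmann and Hopkins \cite[Proposition 2.22]{BH} constructed the two Toda sequences involving $J_{p-1}(S^{m+m\alpha})$, for $m\ge2$ and $k$ not formally real.

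We settle the remaining cases. Call $S^{n+q\alpha}$ \emph{mixed} if $k$ is formally real and $q$ is odd. In all other cases, call it \emph{even} or \emph{odd} according to the parity of $n+q$. The term ``$P$-local $\Aone$-fiber sequence'' is made precise in Definition \ref{df:fiber}.

\begin{tm}\label{tm:James}
Let $X=S^{n+q\alpha}$ with $n\ge1$, and let $P$ be a set of primes. Then \eqref{eq:J} is a $P$-local $\Aone$-fiber sequence if and only if $P\subseteq\{2\}$ or $X$ is odd.
\end{tm}

For $n\ge2$, the ``if'' direction is the theorem of \cite{WW}.

\begin{tm}\label{tm:Toda}
Let $X=S^{n+q\alpha}$ with $n\ge1$, and let $p$ be an odd prime.
\begin{enumerate}
\item[(a)] The sequence \eqref{eq:T1} is a $p$-local $\Aone$-fiber sequence if and only if $X$ is even.
\item[(b)] The sequence \eqref{eq:T2} is a $p$-local $\Aone$-fiber sequence if and only if $X$ is odd.
\item[(c)] In all cases there is a $p$-local equivalence $X\to X^\ev\times X^\od$, where $\Sigma(X^\ev)=(\Sigma X)^\od$ and $\Sigma(X^\od)=(\Sigma X)^\ev$. The sequence \eqref{eq:T1} for $X^\ev$ and the sequence \eqref{eq:T2} for $X^\od$ are $p$-local $\Aone$-fiber sequences.
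\end{enumerate}
\end{tm}

The factors $X^\ev$ and $X^\od$ are explicit mapping telescopes; see Construction \ref{cons:parts}. The hypothesis $n\ge1$ cannot be removed from Theorem \ref{tm:James}. Write $\LL$ for $\Aone$-localization.

\begin{pr}\label{pr:zero}
Let $X=\Gm^{\wedge q}$, and let $P$ be any set of primes. The suspension map extends to a $P$-local $\Aone$-fiber sequence $X\to\Omega\LL\Sigma X\to\Omega\LL\Sigma X^{\wedge2}$ if and only if $q\le1$.
\end{pr}

The fiber sequences assemble into spectral sequences. For $X=S^{n+q\alpha}$ and $m\ge1$, set
\[
\begin{array}{lll}
\widehat X=X, & B_m=S^{2(n+m)-1+2q\alpha}, & \text{if } p=2,\\[3pt]
\widehat X=X^\od\times J_{p-1}(X^\ev),\quad & B_m=(S^{p(n+m)-1+pq\alpha})^\od\times(S^{p(n+m-1)+1+pq\alpha})^\od,\quad & \text{if } p>2.
\end{array}
\]
Let $\pi^{s,\Aone}_{i+v\alpha}$ denote the $S^1$-stable homotopy sheaves.

\begin{tm}[Simplicial EHP spectral sequence]\label{tm:SS}
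Let $p$ be a prime, let $n\ge1$ and let $q,v\ge0$. There is a spectral sequence
\[ (E^r_{i,m},\ d_r\colon E^r_{i,m}\to E^r_{i-1,m-r})\ \Rightarrow\ \ZZ_{(p)}\otimes\pi^{s,\Aone}_{i+v\alpha}(X),\qquad i\ge1,\ m\ge0, \]
with $E^1_{i,0}=\pi^\Aone_{i+v\alpha}(\widehat X_{(p)})$ and $E^1_{i,m}=\ZZ_{(p)}\otimes\pi^\Aone_{i+m+v\alpha}(B_m)$ for $m\ge1$. Discarding the terms with $m>m_0$ gives a spectral sequence converging to $\pi^\Aone_{i+m_0+v\alpha}\big((\widehat{\Sigma^{m_0}X})_{(p)}\big)$.
\end{tm}

When $n=1$, the term $E^1_{1,0}$ may be nonabelian. Indeed, $\pi_1^\Aone(S^{1+q\alpha})$ is the free strongly $\Aone$-invariant sheaf of groups on $\Gm^{\wedge q}$. Without some control of this sheaf, a homology calculation does not identify the sphere with a fiber. The following theorem supplies the control.

\begin{tm}\label{tm:nil}
Let $X=S^{n+q\alpha}$ with $n\ge1$. Then $\Omega\LL X$ is homotopy nilpotent of class at most $3$, and of class at most $2$ if $n$ is odd and $q$ is even. In particular, $X$ is nilpotent.
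\end{tm}

For example, if $q\ge2$ is even, then Theorem \ref{tm:James} gives, without any localization, an exact sequence
\[ \pi_3^\Aone(S^{2+q\alpha})\longrightarrow\KMW_{2q}\longrightarrow\pi_1^\Aone(S^{1+q\alpha})\longrightarrow\KMW_q\longrightarrow1. \]

The proofs run as follows. In topology, fourfold Whitehead products of the identity of a sphere vanish because of the Jacobi identity and the signs of permutations; see \cite{Hilton}. That argument uses bilinearity, which commutators in a fundamental group lack. We observe that a commutator of generators remains invariant under even permutations after each slot is conjugated by an arbitrary parameter. Taking the generators themselves as parameters removes all the error terms in the Hall--Witt identity. A separate induction passes from the generators to the whole loop space.

For the fiber sequences we keep the plan of \cite{WW}: given $F\to E\to B$, show that the chains of $E$ agree with those of $F\times B$, and then cancel the base. We do not calculate the comparison map motivically. It is natural in $X$, and we prove a general result, Theorem \ref{tm:transfer}, which shows that such a map is an $\Aone$-equivalence on a motivic sphere once it is an equivalence on topological spheres of the corresponding parities. Thus the calculations of James and Toda can be used directly.

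\subsection{Remark on the field}
We assume throughout that $k$ is perfect, in order to use the theorems of \cite{Morel}. All of our constructions are defined over the prime field. Pullback from a perfect subfield commutes with colimits, finite limits and $\LL$ \cite[Appendix A]{Hoyois}. Therefore the fiber sequences we construct, and Theorems \ref{tm:SS} and \ref{tm:nil}, are valid over every field. We make no claim over general base schemes, where Morel's connectivity theorems are not available.

\subsection{Organization}
Theorems \ref{tm:James}, \ref{tm:Toda} and \ref{tm:SS} and Proposition \ref{pr:zero} are proved in Section \ref{sec:EHP}. The homological input is in Section \ref{sec:stable}. Section \ref{sec:parts} constructs $X^\ev$ and $X^\od$, and Section \ref{sec:nil} proves Theorem \ref{tm:nil}. Sections \ref{sec:overview} and \ref{sec:loc} contain background on $\Aone$-homotopy theory and on localization.

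\section{Overview of \texorpdfstring{$\Aone$}{A1} homotopy theory}\label{sec:overview}

The facts recalled here are due to Morel and to Morel--Voevodsky. We use $\infty$-categories, so all limits and colimits are homotopy invariant.

\subsection{Spaces}
A \emph{space} is an object of the $\infty$-topos of Nisnevich sheaves on smooth $k$-schemes. Equivalences are detected on stalks, and Postnikov towers converge \cite{MV}. Loop spaces, fibers and connectivity refer to this $\infty$-topos. The functor $\LL$ preserves finite products. The $\Aone$-local spaces are closed under limits, under filtered colimits, and under forming internal mapping objects $Z^Y$ with $Y$ arbitrary. We write $\pi_i^\Aone Y=\pi_i\LL Y$, and $M_{-v}$ for the $v$-fold contraction of a sheaf $M$.

\begin{tm}[Morel]\label{tm:Morel}\leavevmode
\begin{enumerate}
\item[(a)] For a pointed space $Y$ and $i\ge1$, the sheaf $\pi_i^\Aone Y$ is strongly $\Aone$-invariant. An abelian strongly $\Aone$-invariant sheaf is strictly $\Aone$-invariant. Strictly $\Aone$-invariant sheaves are closed under kernels, cokernels and filtered colimits, and their sections are determined by their values at generic points.
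\item[(b)] The functor $\LL$ preserves $m$-connected pointed spaces for $m\ge0$. If $Y$ is connected and $i\ge1$, then $\pi^\Aone_{i+v\alpha}Y=(\pi_i^\Aone Y)_{-v}$, and the group of $k$-points of this sheaf is $[S^{i+v\alpha},\LL Y]$.
\item[(c)] Let $F\to E\to B$ be a fiber sequence of pointed spaces. If $B$ is simply connected, or is connected and $\Aone$-local, then $\LL F\to\LL E\to\LL B$ is a fiber sequence.
\end{enumerate}
\end{tm}

See \cite[Theorem 5.46 and Chapter 6]{Morel}, in particular Theorems 6.1, 6.13, 6.38 and 6.53, and also \cite[Section 2]{AWW}. By (c), $\LL\Omega Y\simeq\Omega\LL Y$ for simply connected $Y$. So for connected $X$ it does not matter whether the loop spaces in \eqref{eq:J}--\eqref{eq:T2} are formed before or after $\Aone$-localization.

\subsection{Chains}
Fix a set of primes $P$, and let $R=\ZZ_P$ be obtained from $\ZZ$ by inverting the primes outside $P$. Write $C(Y)$ and $\rC(Y)$ for the chains and reduced chains of $Y$ in the derived category of Nisnevich sheaves of $R$-modules. This category also has an $\Aone$-localization $\LL$, whose kernel is a tensor ideal closed under colimits. A complex is \emph{$c$-connective} if its homology sheaves vanish below degree $c$. The functor $\LL$ preserves $c$-connective complexes \cite[Section 6.2]{Morel}. We write $\rH_i(Y)$ for the homology sheaves of $\LL\rC(Y)$, and call $f$ a \emph{homology equivalence} if $\LL C(f)$ is an equivalence. The coefficients are $R$ unless others are displayed.

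\subsection{Twist classes}\label{ss:twist}
Let $X=S^{n+q\alpha}$. For an $\Aone$-local complex $N$ we have
\begin{equation}\label{eq:Hom}
\Hom(\rC(X),N)=H_n(N)_{-q}(k).
\end{equation}
If $q\ge1$, then $\rH_n(X)=\KMW_q\otimes R$, and the endomorphism ring of $\LL\rC(X)$ is $\GW(k)\otimes R$. If $q=0$, both are $R$. These identifications are compatible with smash products. Inversion on $\Gm$ and the interchange of $\Gm\wedge\Gm$ both have class $\epsilon=-\langle-1\rangle$. Hence every transposition of factors of $X^{\wedge m}$ has class
\[ e=(-1)^n\epsilon^q=(-1)^{n+q}\langle-1\rangle^q. \]
See \cite[Chapters 3 and 6]{Morel} and \cite[Section 4]{WW}.

Let $\Pi(X)\subseteq\{\pm1\}$ be the set of images of $e$ under the rank and under the signatures at the orderings of $k$. The rank is $(-1)^{n+q}$ and each signature is $(-1)^n$. So $\Pi(X)$ is $\{1\}$, $\{-1\}$ or $\{\pm1\}$ according as $X$ is even, odd or mixed.

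\begin{df}\label{df:parity}
Let $\Pi\subseteq\{\pm1\}$ be nonempty. A pointed connected space $Y$ \emph{has parities in $\Pi$} if, for all $i$ and all $m\ge2$, the sheaf $\rH_i(Y^{\wedge m})$ has a finite filtration, stable under the symmetric group $\fS_m$, such that on each quotient all transpositions act by a single element of $\Pi$.
\end{df}

\begin{lm}\label{lm:parity}
If $n\ge1$, then $X=S^{n+q\alpha}$ has parities in $\Pi(X)$.
\end{lm}

\begin{proof}
The element $\prod_{\delta\in\Pi(X)}(e-\delta)$ is nilpotent. It is zero if $X$ is mixed or $q$ is even. In the remaining case $k$ is not formally real, and then $1-\langle-1\rangle$ is nilpotent \cite[Section 4.2]{WW}. So there is a relation $(e-\delta_1)\cdots(e-\delta_s)=0$ with all $\delta_j\in\Pi(X)$. Filter by the images of the partial products.
\end{proof}

\section{Localization}\label{sec:loc}

As in \cite[Section 3]{WW}, we localize spaces at the maps $\Aone\times U\to U$ and $\rho_\ell\times\id_U$. Here $U$ is smooth and $\rho_\ell\colon S^1\to S^1$ has degree $\ell$, a prime outside $P$. Write $Y\mapsto Y_P$ for the localization functor, and call the maps it inverts \emph{$P$-local equivalences}. The generating maps are homology equivalences, so all $P$-local equivalences are homology equivalences. The generating maps are closed under products with smooth schemes, so the localization preserves finite products.

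\begin{df}\label{df:fiber}
A sequence $F\to E\to B$ of pointed spaces, with a nullhomotopy of the composite, is a \emph{$P$-local $\Aone$-fiber sequence} if $F_P\to E_P\to B_P$ is a fiber sequence.
\end{df}

A sheaf of groups acts \emph{nilpotently} on an abelian sheaf if some fixed power of the augmentation ideal annihilates it. We say that a pointed connected space $Y$ is \emph{nilpotent at $P$} if $\pi_1^\Aone Y$ is nilpotent and acts nilpotently on $R\otimes\pi_i^\Aone Y$ for each $i\ge2$. We say that $Y$ is \emph{nilpotent} if this holds with $R=\ZZ$. The next result is a mild variant of the localization and Whitehead theorems of \cite{AFH,ABH}.

\begin{pr}\label{pr:Whitehead}
If $Y$ is nilpotent at $P$, then $Y_P$ is connected and $\pi_i(Y_P)$ is the $P$-localization of $\pi_i^\Aone Y$ for all $i\ge1$. A homology equivalence between spaces that are nilpotent at $P$ is a $P$-local equivalence.
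\end{pr}

\begin{proof}
We may assume that $Y$ is $\Aone$-local. Put $G=\pi_1Y$ and $M_i=R\otimes\pi_iY$. The quotients of the upper central series of a strongly $\Aone$-invariant sheaf are strictly $\Aone$-invariant, by \cite[Proposition 3.1.22]{AFH} and Theorem \ref{tm:Morel}(a). If $G$ acts on a strictly $\Aone$-invariant sheaf $M$, then $M^G$ is the kernel of the map from the center of $M\rtimes G$ to the center of $G$, so it is strictly $\Aone$-invariant too. Taking invariants repeatedly gives a finite filtration of $M_i$ whose quotients are strictly $\Aone$-invariant $R$-modules with trivial action.

Let $L_P$ be the localization of simplicial sets at the maps $\rho_\ell$. It commutes with filtered colimits, and on nilpotent simplicial sets it is the classical $P$-localization \cite[Proposition 8.1]{CP}. Let $Y'$ be the sheafification of $U\mapsto L_P(Y(U))$. Then $Y\to Y'$ is a $P$-local equivalence, given on each stalk $K$ by $K\to L_PK$. Fiberwise localization of $K\to B\pi_1K$ leaves $L_PK$ unchanged and produces a nilpotent simplicial set. Hence $Y'$ has connected nilpotent stalks, $\pi_1Y'=G_P$, and $\pi_iY'=M_i$.

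The upper central series of $G$ localizes to a central series of $G_P$. The filtration of $M_i$ is $G_P$-stable, with trivial action on the quotients. Indeed, on stalks each $g\in G_P$ has a power $g^\ell$ in the image of $G$ with $\ell\in R^\times$, and $g^\ell-1$ differs from $g-1$ by the invertible operator $1+g+\dots+g^{\ell-1}$. The Postnikov tower of $Y'$ therefore refines to a tower of principal fibrations, classified by maps to spaces $K(M,j)$ with $M$ a strictly $\Aone$-invariant $R$-module. These spaces are local with respect to all homology equivalences, and hence so is $Y'$. Thus $Y'=Y_P$. Finally, a homology equivalence between objects that are local with respect to homology equivalences is an equivalence.
\end{proof}

\begin{lm}\label{lm:criterion}
Let $F\to E\to B$ be a sequence with a nullhomotopy, where $E$ is a connected $H$-space and $B$ is simply connected. Let $F'$ be the fiber of $E\to B$. If the sequence is a $P$-local $\Aone$-fiber sequence, then $F\to F'$ is a homology equivalence. The converse holds if $F$ is nilpotent at $P$.
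\end{lm}

\begin{proof}
By Theorem \ref{tm:Morel}, $\LL F'$ is connected and is the fiber of $\LL E\to\LL B$. Consider the exact sequence $\pi^\Aone_{i+1}B\to\pi_i^\Aone F'\to\pi_i^\Aone E$. The group $\pi_1^\Aone F'$ acts trivially on the image of the first map and on the last term, so $F'$ is nilpotent. Localization of nilpotent groups is exact, so Proposition \ref{pr:Whitehead} shows that $F'_P\to E_P\to B_P$ is a fiber sequence. The given sequence is therefore a $P$-local $\Aone$-fiber sequence if and only if $F\to F'$ is a $P$-local equivalence. Apply Proposition \ref{pr:Whitehead} again.
\end{proof}

\section{Nilpotence of motivic spheres}\label{sec:nil}

For a group object $\cG$ and a space $Y$, let $\Gamma(Y)=\pi_0\Map(Y,\cG)$ be the group of unpointed homotopy classes. Following Berstein and Ganea \cite{BG}, call $\cG$ \emph{homotopy nilpotent of class at most $c$} if the iterated commutator $\cG^{c+1}\to\cG$ is null. Equivalently, every $\Gamma(Y)$ is nilpotent of class at most $c$.

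\subsection{Commutators}
We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}y^{-1}xy$. We use the Hall--Witt identity in the form
\begin{equation}\label{eq:HW}
[[x,y],z^x]\,[[z,x],y^z]\,[[y,z],x^y]=1.
\end{equation}
We also use that $[x^j,y]=[x,y]^j$ for all $j\in\ZZ$ when $[x,y]$ commutes with $x$.

Let $\Gamma$ be a group. A \emph{Brunnian word} is an element $w$ of the free product of $\Gamma$ with the free group on $x_1,\dots,x_m$ that becomes trivial under each substitution $x_i=1$. Thus $w$ may have coefficients in $\Gamma$. Call a subset $S\subseteq\Gamma$ \emph{cyclically symmetric} if $w(a,b,c)=w(b,c,a)$ for all Brunnian words in three variables and all $a,b,c\in S$. Call it \emph{symmetric} if $w(a,b)=w(b,a)$ for all Brunnian words in two variables and all $a,b\in S$. A symmetric subset is cyclically symmetric, since the remaining variable can be treated as a coefficient.

\begin{pr}\label{pr:group}
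If $S$ is cyclically symmetric, then $[[[a,b],c],d]=1$ for all $a,b,c,d\in S$. If $S$ is symmetric, then $[[a,b],c]=1$ for all $a,b,c\in S$.
\end{pr}

\begin{proof}
Let $\beta$ be an iterated commutator, with any bracketing, in $m\ge3$ variables, each occurring once. For fixed $g=(g_1,\dots,g_m)\in\Gamma^m$, define a function on $S^m$ by
\[ \beta_g(s_1,\dots,s_m)=\beta(s_1^{g_1},\dots,s_m^{g_m}). \]
It is Brunnian in any three of the variables. So it is invariant under $3$-cycles, and hence under all even permutations of the $s_i$. We claim that
\begin{equation}\label{eq:absorb}
\beta(s_1^{g_1},\dots,s_m^{g_m})=\beta(s_1,\dots,s_m)\qquad\text{whenever } g_1,\dots,g_m\in\langle s_1,\dots,s_m\rangle.
\end{equation}
Given $i$ and $j$, apply an even permutation that puts $s_j$ in the $i$th slot. The entry $s_j^{g_i}$ in that slot is unchanged when $g_i$ is replaced by $s_j^{\pm1}g_i$. Permuting back, we see that $\beta_g(s_1,\dots,s_m)$ is unchanged by this replacement. This proves \eqref{eq:absorb}. Taking all the $g_i$ equal shows that $\beta(s_1,\dots,s_m)$ is central in $\langle s_1,\dots,s_m\rangle$.

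Put $t(a,b,c)=[[a,b],c]$. By \eqref{eq:HW}, \eqref{eq:absorb} and cyclic symmetry, $t(a,b,c)^3=1$. By centrality, $t(b,a,c)=t(a,b,c)^{-1}$. If $S$ is symmetric, then also $t(b,a,c)=t(a,b,c)$, and so $t(a,b,c)=1$.

In general, put $u=u(a,b,c,d)=[t(a,b,c),d]$ and $v=[[a,b],[c,d]]$. Centrality gives $u^3=1$ and $u(b,a,c,d)=u^{-1}$. Invariance under $(12)(34)$ then gives $u(a,b,d,c)=u^{-1}$, and invariance under $(13)(24)$ gives $v=v^{-1}$. Apply \eqref{eq:HW} with $x=[a,b]$, $y=c$ and $z=d$. By \eqref{eq:absorb}, the three factors are
\[ u,\qquad [t(a,b,d)^{-1},c]=u(a,b,d,c)^{-1}=u,\qquad v^{-1}. \]
Thus $u^2=v$, so $u^4=1$. Since also $u^3=1$, we have $u=1$.
\end{proof}

\subsection{From generators to the loop space}
For a pointed space $A$, put $\cF A=\Omega\LL\Sigma A$, and let $\iota\colon A\to\cF A$ be the unit. Reducing homotopy nilpotence to commutators of a generating subspace is familiar in topology; see for instance \cite[Section 2]{KK}. Our $A$ is not connected, and the James filtration does not describe $\cF A$. We use instead the description of the fiber of a projection from a wedge that underlies the Hilton--Milnor splitting; compare \cite{DH}.

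\begin{pr}\label{pr:generators}
Let $\cG=\cF A$. If the commutator $[\cdots[[\iota_1,\iota_2],\iota_3],\dots,\iota_{c+1}]$ is trivial in $\Gamma(A^{c+1})$, where $\iota_j=\iota\circ\proj_j$, then $\cG$ is homotopy nilpotent of class at most $c$.
\end{pr}

\begin{proof}
Put $Z=\LL\Sigma A$. We suppress pullbacks along projections. Let $\zeta_r(Y)$ be the set of $z\in\Gamma(Y)$ such that $[\cdots[z,g_1],\dots,g_r]=1$ in $\Gamma(Y\times\cG^r)$, where the $g_j$ are the projections to $\cG$. Equivalently, the pullback of $z$ along every $Y'\to Y$ lies in the $r$th term of the upper central series of $\Gamma(Y')$. So the $\zeta_r(Y)$ are normal subgroups, stable under pullback, and $\zeta_0=1$.

Let $B$ be a pointed space. Call $f\in\Gamma(Y\times B)$ \emph{pointed} if it is trivial on $Y\times\ast$. Restriction to $Y\times\ast$ is split, so the pointed elements are the same as the pointed homotopy classes $\LL\Sigma B\to Z^Y$. Looping such a class gives an element $\tilde f\in\Gamma(Y\times\cF B)$. For $g\in\Gamma(Y)$ we have
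\begin{equation}\label{eq:conj}
\widetilde{f^g}=(\tilde f)^g,
\end{equation}
because both conjugations come from the action of the loop $g$ in $Z^Y$ on pointed homotopy classes. We prove the following statements for all $r$, all $Y$ and $B$, and all pointed $f,f'$.
\begin{itemize}
\item[$(a_r)$] If $f\in\zeta_r$, then $\tilde f\in\zeta_r$.
\item[$(b_r)$] If $f\equiv f'$ modulo $\zeta_r$, then $\tilde f\equiv\tilde f'$ modulo $\zeta_r$.
\end{itemize}
The statement $(a_0)$ is clear.

\emph{$(a_r)$ implies $(b_r)$.} First consider the universal case. Let $W=\LL(\Sigma B\vee\Sigma B)$, let $i_1,i_2\colon B\to\Omega W$ be adjoint to the inclusions, and put $B'=(\cF B)_+\wedge B$. Colimits of sheaves are universal, so the fiber of the projection $\LL\Sigma B\vee\Sigma B\to\LL\Sigma B$ is the pushout of
\[ \ast\longleftarrow\cF B\longrightarrow\cF B\times\Sigma B, \]
which is $\Sigma B'$. By Theorem \ref{tm:Morel}(c), there is a fiber sequence $\LL\Sigma B'\to W\to\LL\Sigma B$. Let $w_0\colon B'\to\Omega W$ be adjoint to the fiber inclusion. On $\cF B\times\Sigma B$, the fiber inclusion is the projection to the second wedge summand. So the corresponding pointed map $\Sigma B\to W^{\cF B}$ is freely homotopic to the constant family given by that summand. This means that the pullback of $w_0$ to $\cF B\times B$ is a conjugate of $i_2$. The element $\widetilde{i_2i_1}\cdot\tilde\imath_1^{\,-1}$ becomes trivial in $\Omega\LL\Sigma B$, so it equals $\tilde w_0\circ\gamma$ for some $\gamma\colon\cF B\to\cF B'$.

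Now write $f'=zf$ with $z\in\zeta_r(Y\times B)$. The pair $(f,z)$ defines a map $W\to Z^Y$, which takes $w_0$ to a pointed element $w\in\Gamma(Y\times B')$. We have $\tilde f'\tilde f^{-1}=\gamma^*\tilde w$. The pullback of $w$ to $Y\times\cF B\times B$ is a conjugate of $z$, so it lies in $\zeta_r$. For any $Y'$, the map $\Gamma(Y'\times B')\to\Gamma(Y'\times\cF B\times B)$ is injective. Indeed, it is an isomorphism on the subgroups of pointed elements, and on the quotients it is the split injection $\Gamma(Y')\to\Gamma(Y'\times\cF B)$. Taking $Y'=Y\times\cG^r$ shows that $w\in\zeta_r$. By $(a_r)$, we have $\tilde w\in\zeta_r$, as required.

\emph{$(b_r)$ implies $(a_{r+1})$.} Let $f\in\zeta_{r+1}(Y\times B)$, and let $g\in\Gamma(Y\times\cG)$ be the projection. Then $f^g\equiv f$ modulo $\zeta_r$. By $(b_r)$ and \eqref{eq:conj}, $(\tilde f)^g\equiv\tilde f$ modulo $\zeta_r$, which says that $\tilde f\in\zeta_{r+1}$.

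To finish, let $c_m\in\Gamma(A^m)$ be the commutator of $\iota_1,\dots,\iota_m$. Suppose that $c_{m+1}=[c_m,\iota]$ lies in $\zeta_r(A^m\times A)$. Then $\iota^{c_m}\equiv\iota$ modulo $\zeta_r$. Since $\tilde\iota$ is the identity of $\cG$, the statement $(b_r)$ and \eqref{eq:conj} give $c_m\in\zeta_{r+1}(A^m)$. Starting from $c_{c+1}\in\zeta_0$, we obtain $\iota\in\zeta_c(A)$. By $(a_c)$, the identity of $\cG$ lies in $\zeta_c(\cG)$.
\end{proof}

\subsection{Symmetric suspensions}

\begin{tm}\label{tm:cyclic}
Let $A$ be a pointed space such that the cyclic permutation of $\Sigma A^{\wedge3}$ is the identity in the pointed $\Aone$-homotopy category. Then $\cF A$ is homotopy nilpotent of class at most $3$. If the interchange of $\Sigma A^{\wedge2}$ is the identity, then the class is at most $2$.
\end{tm}

\begin{proof}
Keep the notation $\cG=\cF A$ and $Z=\LL\Sigma A$. For a space $Y$, let $S\subseteq\Gamma(Y)$ be the set of elements $\iota\circ a$ with $a\colon Y\to A$. A Brunnian word $w$ in three variables with coefficients in $\Gamma(Y)$ gives an element $w(\iota_1,\iota_2,\iota_3)\in\Gamma(Y\times A^3)$. This element is trivial whenever one coordinate is restricted to the basepoint. The three restrictions are compatibly split, so the subgroup of elements with this property is $[\Sigma A^{\wedge3},Z^Y]$. As $Z^Y$ is $\Aone$-local, the cyclic permutation acts trivially on this subgroup. Pulling back along $(\id,a,b,c)\colon Y\to Y\times A^3$ shows that $S$ is cyclically symmetric. Under the second hypothesis, the same argument shows that $S$ is symmetric. Take $Y=A^4$ or $Y=A^3$ respectively, and apply Propositions \ref{pr:group} and \ref{pr:generators}.
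\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:nil}]
The space $\Sigma\Gm^{\wedge2}$ is $\Aone$-equivalent to $\mathrm{SL}_2$, so its $\Aone$-fundamental sheaf is abelian. By Morel's Hurewicz theorem \cite[Section 6.3]{Morel} and Theorem \ref{tm:Morel}(b), its self-maps are determined by their classes in $\GW(k)$. Hence the interchange of $\Sigma\Gm^{\wedge2}$ is $\Aone$-homotopic to the inversion of either factor.

It follows that on $\Sigma\Gm^{\wedge N}$ all transpositions of factors, and all inversions of one factor, are $\Aone$-homotopic to one another. So even permutations are $\Aone$-homotopic to the identity. The same is true of even permutations of copies of $S^1$. Thus Theorem \ref{tm:cyclic} applies to $A=S^{n-1}\wedge\Gm^{\wedge q}$, and its second hypothesis holds if $n-1$ and $q$ are both even.

Put $Z=\LL X$. For smooth $U$ and $i\ge2$ we have $\Gamma(U\times S^{i-1})=\pi_i(Z(U))\rtimes\pi_1(Z(U))$. These groups have class at most $3$. After sheafifying, $\pi_1^\Aone X$ has class at most $3$, and the cube of its augmentation ideal annihilates $\pi_i^\Aone X$ for every $i\ge2$.
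\end{proof}

\begin{remark}
The bound $3$ is attained by a fundamental sheaf. If $k\subseteq\mathbb C$, complex realization takes the triple commutator of $S^{1+3\alpha}$ to the triple Whitehead product of the identity of $S^4$, which is classically known to be nonzero.
\end{remark}

\section{The even and odd parts of a sphere}\label{sec:parts}

In this section $p$ is odd, $P=\{p\}$, and $X=S^{n+q\alpha}$ with $n\ge1$. We realize the idempotents $(1\pm e)/2$ by telescopes. For odd $q$, these are the idempotents of Morel's decomposition of the stable category into plus and minus parts.

\begin{construction}\label{cons:parts}
Let $\kappa$ be the self-map of $S^{1+q\alpha}$ that inverts every factor $\Gm$. Use the suspension coordinate to form the self-maps $\id\pm\kappa$, and let $\Tel_{\pm1}$ be their mapping telescopes. For $\delta=\pm1$, put
\[ X^{(\delta)}=\Sigma^{n-1}\Tel_{(-1)^n\delta},\qquad X^\ev=X^{(1)},\qquad X^\od=X^{(-1)}. \]
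Then $X^{(\delta)}$ is the telescope of a self-map of $X$ of class $1+\delta e$, and $\Sigma(X^{(\delta)})=(\Sigma X)^{(-\delta)}$.
\end{construction}

\begin{pr}\label{pr:parts}
The space $X^{(\delta)}$ is nilpotent and has parities in $\{\delta\}$. The map $X\to X^\ev\times X^\od$ is a $p$-local equivalence. The spaces $(X^{(\delta)})^{\wedge p}$ and $(X^{\wedge p})^{(\delta)}$ are $p$-locally equivalent.
\end{pr}

\begin{proof}
The space $\LL X^{(\delta)}$ is a sequential colimit of copies of $\LL X$, so it inherits the uniform nilpotence bounds in the proof of Theorem \ref{tm:nil}. The equivariant map $X^{\wedge m}\to(X^{(\delta)})^{\wedge m}$ inverts $1+\delta e$ on homology. That is, it is the projection to the summand on which $e=\delta$. This proves the claim about parities.

The reduced homology of $X^\ev\wedge X^\od$ vanishes, since $(1+e)(1-e)=0$. Therefore $X\to X^\ev\times X^\od$ is a homology equivalence, and Proposition \ref{pr:Whitehead} applies. Similarly, $X^{(\delta)}\wedge X^{\wedge(p-1)}\to(X^{(\delta)})^{\wedge p}$ is a $p$-local equivalence. Its source is the telescope of a self-map of $X^{\wedge p}$ of class $1+\delta e$. The sphere $X^{\wedge p}$ is simply connected, so its self-maps are determined by their classes, and its twist class is $e^p=e$. Hence this telescope is $\Aone$-equivalent to $(X^{\wedge p})^{(\delta)}$.
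\end{proof}

A finite stage of the James construction on a nilpotent space need not be nilpotent: for example, $J_2(S^1)\simeq S^1\vee S^2$. The even case is better behaved.

\begin{lm}\label{lm:Jnil}
Let $r\ge2$. Then $J_r(X^\ev)$ is nilpotent at $p$. If $X$ is even, then $J_r(X)$ is nilpotent at $p$.
\end{lm}

\begin{proof}
These spaces are simply connected unless $n=1$, which we now assume. For connected $Y$, the map $J_r(Y)\to J(Y)$ is an isomorphism on $\pi_1$. It is therefore an isomorphism on $\pi_1^\Aone$, which for a connected space is the initial strongly $\Aone$-invariant sheaf under $\pi_1$. So $\pi_1^\Aone J_r(Y)=\rH_1(Y;\ZZ)$. If $q$ is even, then $e=-1$, so $X$ is odd and $\rH_1(X^\ev;\ZZ)=0$. There is nothing more to prove in this case.

Suppose that $q$ is odd, and put $h=1+e=1-\epsilon$. The fundamental sheaves of $J_r(X)$ and $J_r(X^\ev)$ are $\KMW_q$ and $\KMW_q[h^{-1}]$. Let $M$ be any strictly $\Aone$-invariant $R$-module with an action of $\KMW_q$, and write $t_x$ for the action of $x$. Let $\sigma\colon\Gm^{\wedge q}\to\KMW_q$ be the symbol map. For $m\in M(U)$, the formula
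\[ \beta(a,b)=(t_{\sigma(a)}-1)(t_{\sigma(b)}-1)m \]
defines an element $\beta\in M_{-2q}(U)$. It is symmetric in $a$ and $b$ because $\KMW_q$ is abelian. The interchange of $a$ and $b$ acts by $\epsilon^q=\epsilon$, so $h\beta=0$.

If $X$ is even, then $h-2$ is nilpotent, so $h$ is a unit in $\GW(k)\otimes R$ and $\beta=0$. Symbols generate $\KMW_q$ over fields \cite[Lemma 3.6]{Morel}, and sections of $M$ are determined at generic points. So $(t_x-1)(t_y-1)=0$ for all $x,y$. This proves the assertion about $J_r(X)$.

In general, $\epsilon\beta=\beta$ says that $\beta$ is unchanged when one coordinate of $a$ is inverted. In other words, $(t_{\sigma(a)}-t_{\epsilon\sigma(a)})(t_{\sigma(b)}-1)m=0$. Multiplying by $t_{-\epsilon\sigma(a)}$ and arguing as before gives $(t_{hx}-1)(t_y-1)=0$ for all $x,y$. Any two sections of $\KMW_q[h^{-1}]$ are locally of the form $hx$ and $y$, with $x,y$ in one copy of $\KMW_q$ in the telescope. Thus the square of the augmentation ideal of $\KMW_q[h^{-1}]$ annihilates every strictly $\Aone$-invariant $R$-module on which this sheaf acts.
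\end{proof}

\section{The Stable Isomorphism}\label{sec:stable}

\subsection{From topological spheres to motivic spheres}\label{ss:transfer}
Let $\cS$ be the $\infty$-category of pointed connected simplicial sets, and let $C,\rC\colon\cS\to D(R)$ be the chain functors. Let $\cA$ be the smallest full subcategory of $\Fun(\cS,D(R))$ that is closed under colimits and contains $\rC^{\otimes m}$ for all $m\ge0$. It is closed under tensor products, and its objects preserve filtered colimits.

For a functor $\Phi$ on $\cS$ and a pointed connected space $X$, define $\Phi(X)$ by applying $\Phi$ to the basepoint component of each $X(U)$ and sheafifying. Sheafification preserves colimits and finite limits, so this agrees with the usual meanings of $C(X)$, $J_r(X)$, $\Omega\Sigma X$ and so on.

We use the Goodwillie tower $\Phi\to\cP_m\Phi$ and its layers $\cD_m\Phi$; see \cite{Goodwillie} and \cite[Section 6.1]{Lurie}. Because $D(R)$ is stable, $\cP_m$ commutes with colimits of functors. The $m$-homogeneous functors preserving filtered colimits are equivalent to complexes $\partial$ of $R[\fS_m]$-modules, by
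\[ \partial\longmapsto(\partial\otimes\rC^{\otimes m})_{h\fS_m}. \]
Under this equivalence $\rC^{\otimes m}$ corresponds to $R[\fS_m]$. In particular, its natural endomorphisms are, up to homotopy, $R$-linear combinations of permutations.

\begin{tm}\label{tm:transfer}
Let $\Phi\in\cA$, and let $X$ be a pointed connected space with parities in $\Pi$. Suppose that for each $\delta\in\Pi$ there are infinitely many $j$ with $(-1)^j=\delta$ and $\Phi(S^j)\simeq0$. Then $\LL\Phi(X)\simeq0$.
\end{tm}

The passage from $\Phi$ to its layers in the proof is an argument of Arone and Mahowald \cite[Proposition 4.6]{AM}. Behrens \cite[Section 2.1]{Behrens} applied it to the classical EHP sequence.

\begin{proof}
Let $\Phi^{>m}$ be the fiber of $\Phi\to\cP_m\Phi$, and let $\partial_m$ be the complex corresponding to $\cD_m\Phi$. Then $\partial_m$ is $0$-connective, and $\Phi^{>m}(K)$ is $c(m+1)$-connective whenever $K$ is $(c-1)$-connected and $c\ge1$. Indeed, both assertions hold for the functors $\rC^{\otimes l}$, and both are preserved by colimits.

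Let $R^\delta$ be the $\fS_m$-module $R$ on which transpositions act by $\delta$, and put $N_{m,\delta}=(\partial_m\otimes R^\delta)_{h\fS_m}$. If $(-1)^j=\delta$, then $\cD_m\Phi(S^j)=N_{m,\delta}[jm]$. We show by induction on $m\ge0$ that $N_{m,\delta}\simeq0$ for $\delta\in\Pi$. Take $j$ as in the hypothesis. The lower layers vanish on $S^j$, so
\[ N_{m,\delta}[jm]\simeq\cP_m\Phi(S^j)\simeq\Phi^{>m}(S^j)[1]. \]
Hence $N_{m,\delta}$ is $j$-connective. This holds for infinitely many $j$, so $N_{m,\delta}\simeq0$. In particular, $\partial_0$ and $\partial_1$ vanish.

For $m\ge2$, consider the exact functor $\Psi(N)=(\partial_m\otimes N)_{h\fS_m}$ on complexes of sheaves with an $\fS_m$-action. It preserves connectivity. If $M$ is a sheaf on which all transpositions act by $\delta\in\Pi$, then $\Psi(M)\simeq N_{m,\delta}\otimes M\simeq0$. Now take $N=\LL\rC(X^{\wedge m})$, which is $0$-connective. By Definition \ref{df:parity}, $\Psi$ annihilates each homology sheaf of $N$, and hence each truncation $\tau_{\le i}N$. So $\Psi(N)$ is $i$-connective for every $i$, and vanishes. Therefore $\LL\cD_m\Phi(X)\simeq\LL\Psi(N)\simeq0$.

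It follows that $\LL\Phi(X)\simeq\LL\Phi^{>m}(X)$ for every $m$. The right side is $(m+1)$-connective, so $\LL\Phi(X)\simeq0$.
\end{proof}

\subsection{The comparison map}
We now give each of \eqref{eq:J}--\eqref{eq:T2} as a sequence
\[ F(K)\xrightarrow{\ i\ }E(K)\xrightarrow{\ h\ }B(K), \]
natural in $K\in\cS$. In each case there is a natural nullhomotopy of $hi$ and a natural retraction $b\colon C(E)\to C(F)$ of $i_*$. The space $E$ is a connected loop space, and $B$ is simply connected. As in \cite[Section 6]{WW}, the diagonal of $E$ gives a comparison map
\[ \theta=(b\otimes h_*)\circ\Delta_*\colon C(E)\longrightarrow C(F)\otimes C(B). \]

\begin{construction}\label{cons:James}
For $r\ge2$, take $F=J_{r-1}(K)$, $E=J(K)$ and $B=J(K^{\wedge r})$. Let $h$ be the $r$th James--Hopf map, the combinatorial extension of the collapse $J_r(K)\to K^{\wedge r}$. It is constant on $F$. The natural splitting $C(J(K))\simeq\bigoplus_{m\ge0}\rC(K)^{\otimes m}$ is compatible with the James filtration, and we let $b$ be the projection to the summands with $m<r$. See \cite[Section 5]{WW}. The cases $r=2$ and $r=p$ are \eqref{eq:J} and \eqref{eq:T1}.
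\end{construction}

For \eqref{eq:T2} we need the natural cofiber sequences
\begin{equation}\label{eq:cell}
\Sigma^{r-1}K^{\wedge r}\longrightarrow J_{r-1}(\Sigma K)\longrightarrow J_r(\Sigma K),\qquad r\ge2.
\end{equation}
To obtain them, note that the second map is a pushout of the $r$-fold pushout-product of $\ast\to\Sigma K$. Since $\ast\to\Sigma K$ is a pushout of $K\to\ast$, it is also a pushout of the $r$-fold pushout-product of $K\to\ast$. This last map is the projection of the $r$-fold join of $K$, which is $\Sigma^{r-1}K^{\wedge r}$, to a point.

The following form of Toda's Hopf invariant goes back to Gray \cite{Gray}. The coaction is also used for this purpose in \cite{BH}.

\begin{construction}\label{cons:Toda}
Let $p$ be odd. Put $V=J_{p-1}(\Sigma K)$ and $Q=\Sigma^{p-1}K^{\wedge(p-1)}$. Take $F=K$, $E=\Omega V$ and $B=\Omega(K\wedge Q)$, and let $i$ be $K\to\Omega\Sigma K\to\Omega V$. The loop map $\Omega V\to\Omega J(\Sigma K)\simeq\Omega^2\Sigma^2K$ has an adjoint $\lambda\colon\Sigma^2\Omega V\to\Sigma^2K$. This is a retraction of $\Sigma^2i$, and it defines $b$.

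The sequence \eqref{eq:cell} gives a coaction $\nu\colon V\to V\vee Q$. The projection $V\vee Q\to V$ has a section and has fiber $N=(\Omega V)_+\wedge Q$. So multiplication $\Omega N\times\Omega V\to\Omega(V\vee Q)$ is an equivalence. Let $\rho\colon\Omega(V\vee Q)\to\Omega N$ be the resulting projection, and define $h$ to be
\[ \Omega V\xrightarrow{\Omega\nu}\Omega(V\vee Q)\xrightarrow{\ \rho\ }\Omega N\longrightarrow\Omega(\Omega V\wedge Q)\longrightarrow\Omega(K\wedge Q). \]
The last map is induced by $\lambda$, since $Q$ is a double suspension. On $J_{p-2}(\Sigma K)$, the coaction is the inclusion into the summand $V$. This gives the nullhomotopy of $hi$.
\end{construction}

\begin{lm}\label{lm:inA}
In Constructions \ref{cons:James} and \ref{cons:Toda}, the cofiber of $\theta$ lies in $\cA$.
\end{lm}

\begin{proof}
It suffices to show that $C(F)$, $C(E)$ and $C(B)$ lie in $\cA$. The James splitting proves this for all of them except $C(\Omega J_r(\Sigma K))$, for which we use induction on $r$. The case $r=1$ is again the James splitting. The functor $Y\mapsto C(\Omega Y)$ from $\cS$ to associative algebras in $D(R)$ preserves colimits, being left adjoint to $B\mathrm{GL}_1$. By \eqref{eq:cell}, $C(\Omega J_r(\Sigma K))$ is therefore a pushout of algebras that lie in $\cA$. The inclusion of $\cA$ in the functors preserving filtered colimits is a monoidal left adjoint, so it preserves pushouts of algebras.
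\end{proof}

\subsection{The classical calculations}
The results in this subsection are those of James and Toda. We check them for the particular maps above.

\begin{lm}\label{lm:James}
In Construction \ref{cons:James}, take $K=S^j$ with $j\ge2$, and put $\delta=(-1)^j$. The source and target of $\theta$ have homology $R$ in each degree $jm$, and no other homology. Up to sign, $\theta$ acts in degree $jm$ by an integer $\theta_m(\delta)$, where:
\begin{enumerate}
\item[(a)] $\theta_m(1)=\dfrac{m!}{t!\,s!\,(r!)^s}$ for $m=rs+t$ with $0\le t<r$;
\item[(b)] if $r=2$, then $\theta_m(-1)=1$ for all $m$;
\item[(c)] if $r$ is odd, then $\theta_{r+1}(-1)=0$.
\end{enumerate}
In particular, if $r$ is prime, then every $\theta_m(1)$ is prime to $r$. If $r=2$ and $\ell$ is an odd prime, then $\ell$ divides $\theta_\ell(1)$.
\end{lm}

\begin{proof}
Let $x_m$ and $y_s$ be the standard generators of the cohomology of $J(S^j)$ and $J(S^{jr})$. Then $h^*y_1=x_r$, and $\theta_m$ is determined by $x_t\cdot h^*y_s=\pm\theta_mx_m$. For even $j$, both cohomology rings are divided power algebras. For odd $j$, we have $x_1^2=0$, $x_2^s=s!\,x_{2s}$ and $x_1x_{2s}=x_{2s+1}$. See \cite[Proposition 3.22]{Hatcher}. The three formulas follow. If $r$ is prime, then the $r$-adic valuation of $m!$ is $s$ plus that of $s!$, so $\theta_m(1)$ is prime to $r$. If $r=2$, then $\theta_\ell(1)=1\cdot3\cdots\ell$.
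\end{proof}

\begin{lm}\label{lm:Toda}
In Construction \ref{cons:Toda}, take $R=\ZZ_{(p)}$ and $K=S^{2j-1}$ with $2j>p+1$. Then $\theta$ is an equivalence.
\end{lm}

\begin{proof}
By Toda's calculation \cite{Toda}, $H^*(\Omega V;R)$ is the tensor product of an exterior algebra on a class of degree $2j-1$ and a divided power algebra on a class of degree $2jp-2$. The exterior generator is in the image of $b^*$. The ring $H^*(B;R)$ is a divided power algebra on a class of degree $2jp-2$. These rings are torsion free, so it suffices to show that $h_*$ is surjective on $H_{2jp-2}$.

The Adams--Hilton model \cite{AH} of $V$ is a tensor algebra on $u_1,\dots,u_{p-1}$, with $|u_m|=2jm-1$. The bound on $j$ forces the differential to be quadratic, so it is dual to the cup product in $H^*(V;R)=R[x]/(x^p)$. After rescaling by units, $du_m=\sum_{0<l<m}u_lu_{m-l}$, and
\[ v=\sum_{0<l<p}u_lu_{p-l} \]
is a cycle. The model of $V\vee Q$ has one more generator $z$, a cycle of degree $|u_{p-1}|$. For degree reasons, and after rescaling $z$, the coaction is modeled by $u_{p-1}\mapsto u_{p-1}+z$ and $u_l\mapsto u_l$ for $l<p-1$. It sends $v$ to $v+u_1z+zu_1$.

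The homology of $\Omega N$ is the tensor algebra on $H_*(\Omega V)\otimes z$. The map $\Omega N\to\Omega(V\vee Q)$ is the multiplicative extension of the conjugation of the bottom cell of $\Omega Q$ by $\Omega V$. So it sends $u_1\otimes z$ to the graded commutator $\pm(u_1z+zu_1)$. The map $\rho$ is the identity on $\Omega N$ and is null on $\Omega V$. Hence $\rho_*(\Omega\nu)_*v=\pm u_1\otimes z$. This class maps to the bottom class of $\Omega(\Omega V\wedge Q)$, and then to a generator of $H_{2jp-2}(B)$ because $\lambda$ is a retraction.
\end{proof}

\begin{pr}\label{pr:stable}
Let $Y$ be a pointed connected space. The map $\LL\theta(Y)$ is an equivalence in each of the following cases:
\begin{enumerate}
\item[(a)] the sequence is \eqref{eq:J}, $P\subseteq\{2\}$, and $Y$ has parities in $\{\pm1\}$;
\item[(b)] the sequence is \eqref{eq:J}, $P$ is arbitrary, and $Y$ has parities in $\{-1\}$;
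\item[(c)] the sequence is \eqref{eq:T1}, $P=\{p\}$, and $Y$ has parities in $\{1\}$;
\item[(d)] the sequence is \eqref{eq:T2}, $P=\{p\}$, and $Y$ has parities in $\{-1\}$.
\end{enumerate}
\end{pr}

\begin{proof}
Apply Theorem \ref{tm:transfer} to the cofiber of $\theta$, using Lemmas \ref{lm:inA}, \ref{lm:James} and \ref{lm:Toda}.
\end{proof}

\section{\texorpdfstring{$\Aone$}{A1} simplicial EHP fiber sequences}\label{sec:EHP}

\subsection{A cancelation property}
The next lemma is a version for chains of the cancelation property of \cite[Section 7.3]{WW}. We use the bar construction in place of the spectral sequence used there.

\begin{lm}\label{lm:cancel}
Let $F'\to E\xrightarrow{h}B$ be a fiber sequence of pointed spaces with $B$ simply connected, and let $b\colon C(E)\to M$ be a map to a $0$-connective complex. Then $\theta=(b\otimes h_*)\Delta_*\colon C(E)\to M\otimes C(B)$ is an $\Aone$-equivalence if and only if the restriction $C(F')\to M$ is one.
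\end{lm}

\begin{proof}
Spaces over $B$ are equivalent to spaces with an action of $\Omega B$. The map $(\id,h)\colon E\to E\times B$ over $B$ corresponds to the equivariant map $F'\to E$, with the trivial action on $E$. So $C(F')\to M$ is a map of modules over $\Lambda=C(\Omega B)$, where $\Lambda$ acts on $M$ through the augmentation. Applying $-\otimes_\Lambda R$ to this map gives $\theta$. If $N$ is its cofiber, then the cofiber of $\theta$ is $N\otimes_\Lambda R$.

The skeletal filtration of the bar construction $N\otimes_\Lambda R$ has quotients
\[ N\otimes\big(\rC(\Omega B)[1]\big)^{\otimes s},\qquad s\ge0. \]
If $\LL N\simeq0$, then $\LL$ annihilates all of these, and $\theta$ is an $\Aone$-equivalence. Conversely, suppose that $\LL(N\otimes_\Lambda R)\simeq0$ and that $\LL N$ is $c$-connective, as it is for $c=0$. Since $\Omega B$ is connected, the quotients with $s\ge1$ are $(c+2)$-connective after localization. The quotient with $s=0$ is $N$, so $\LL N$ is $(c+1)$-connective. By induction, $\LL N\simeq0$.
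\end{proof}

\begin{pr}\label{pr:main}
Let $F\to E\to B$ be one of the sequences \eqref{eq:J}--\eqref{eq:T2}, evaluated on a pointed connected space $Y$. If it is a $P$-local $\Aone$-fiber sequence, then $\LL\theta(Y)$ is an equivalence. The converse holds if $F$ is nilpotent at $P$.
\end{pr}

\begin{proof}
Let $F'$ be the fiber of $h$. The composite $C(F)\to C(F')\to C(E)\xrightarrow{b}C(F)$ is the identity. By Lemma \ref{lm:cancel}, $\LL\theta(Y)$ is an equivalence if and only if $F\to F'$ is a homology equivalence. Now apply Lemma \ref{lm:criterion}.
\end{proof}

\subsection{The sequences of James and Toda}

\begin{proof}[Proof of Theorems \ref{tm:James} and \ref{tm:Toda}]
\emph{Existence.} The parities of $X$, $X^\ev$ and $X^\od$ are given by Lemma \ref{lm:parity} and Proposition \ref{pr:parts}. So $\LL\theta$ is an equivalence in all the asserted cases, by Proposition \ref{pr:stable}. The first term of the sequence is $X$, or $X^\od$, or $J_{p-1}(X^\ev)$, or $J_{p-1}(X)$ with $X$ even. Each of these is nilpotent at $P$, by Theorem \ref{tm:nil}, Proposition \ref{pr:parts} and Lemma \ref{lm:Jnil}. Proposition \ref{pr:main} gives the fiber sequences. The splitting in Theorem \ref{tm:Toda}(c) is part of Proposition \ref{pr:parts}.

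\emph{Necessity for \eqref{eq:J} and \eqref{eq:T1}.} Suppose that the sequence is a $P$-local $\Aone$-fiber sequence, so that $\LL\theta(X)$ is an equivalence. Both the source and the target of $\theta$ are naturally equivalent to $\bigoplus_m\rC^{\otimes m}$. By Section \ref{ss:transfer}, the $m$th diagonal entry of $\theta$ is an $R$-linear combination of permutations. Let $c_m$ and $c'_m$ be the sums of the coefficients of the even and of the odd permutations. Evaluating on topological spheres gives $c_m+\delta c'_m=\pm\theta_m(\delta)$. On $X$, the entry is $c_m+ec_m'$.

By \eqref{eq:Hom} and connectivity, there are no nonzero maps from $\rC(X^{\wedge m})$ to $\LL\bigoplus_{l>m}\rC(X^{\wedge l})$. So every endomorphism of $\LL\bigoplus_m\rC(X^{\wedge m})$ is triangular, and the diagonal entries of an automorphism are units. Applying the rank and the signatures to the unit $c_m+ec'_m$, we find that
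\[ \theta_m(\delta)\in R^\times\qquad\text{for all $m$ and all $\delta\in\Pi(X)$.} \]
For \eqref{eq:J}, Lemma \ref{lm:James} shows that $P$ contains no odd prime if $1\in\Pi(X)$. For \eqref{eq:T1}, it shows that $-1\notin\Pi(X)$.

\emph{Necessity for \eqref{eq:T2}.} Again $\LL\theta(X)$ is an equivalence. The complex $\rC(B)$ is $(pn+p-2)$-connective, and $pn+p-2>2n$. So $b$ is an isomorphism on $\rH_{2n}$, and hence so is $i_*$. Let $\psi\colon\rC(E)\to\rC(X^{\wedge2})$ be the reduced diagonal followed by $b\otimes b$. Then $\psi i_*$ is induced by the reduced diagonal of $X$, which is null because $X$ is a suspension. Thus $\psi$ is zero on $\rH_{2n}$.

Let $\mu\colon X\times X\to E$ be the product of two copies of $i$. Since $b$ comes from a loop map $E\to\Omega^2\Sigma^2X$, we have $b\mu_*=\proj_{1*}+\proj_{2*}$ on reduced chains. So $\psi\mu_*$ is the sum of four maps. Two of them factor through the reduced diagonal of $X$ and vanish. The other two add up to $1+e$ composed with the split surjection $\rC(X\times X)\to\rC(X^{\wedge2})$. Therefore $1+e$ annihilates $\rH_{2n}(X^{\wedge2})$. By \eqref{eq:Hom}, $1+e=0$ in $\GW(k)\otimes R$, so $X$ is odd.
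\end{proof}

\subsection{The spectral sequence}

\begin{proof}[Proof of Theorem \ref{tm:SS}]
For each $m\ge1$ there is a $p$-local $\Aone$-fiber sequence
\[ \widehat{\Sigma^{m-1}X}\longrightarrow\Omega\,\widehat{\Sigma^mX}\longrightarrow\Omega\big((B_m)_{(p)}\big). \]
For $p=2$ this is Theorem \ref{tm:James}. For odd $p$ it is the product of the two sequences of Theorem \ref{tm:Toda}(c) for $\Sigma^{m-1}X$, with the base identified by Proposition \ref{pr:parts}. By Proposition \ref{pr:Whitehead}, localization commutes with $\Omega$ on simply connected spaces. Putting $Y_m=\Omega^m\big((\widehat{\Sigma^mX})_{(p)}\big)$, we obtain fiber sequences of $\Aone$-local spaces
\[ Y_{m-1}\longrightarrow Y_m\longrightarrow\Omega^m\big((B_m)_{(p)}\big). \]
Their long exact sequences in $\pi_{*+v\alpha}$ form an exact couple with the stated $E^1$-page. The only group that can be nonabelian is $\pi_{1+v\alpha}Y_0$. The boundaries in it are the normal subgroups $\ker(\pi_{1+v\alpha}Y_0\to\pi_{1+v\alpha}Y_r)$, so all pages are defined.

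The space $B_m$ is $p(n+m-1)$-connected, so only finitely many $E^1_{i,m}$ are nonzero for each $i$. The spectral sequence therefore converges to $\operatorname{colim}_m\pi_{i+v\alpha}Y_m$. For $p=2$ this is the stated stable homotopy sheaf by definition. For odd $p$, the composite $W\to\Omega J_{p-1}(\Sigma W)\to\Omega^2\Sigma^2W$ is the double suspension for every connected $W$. So the colimit is $\ZZ_{(p)}\otimes\big(\pi^{s,\Aone}_{i+v\alpha}X^\od\oplus\pi^{s,\Aone}_{i+v\alpha}X^\ev\big)$. By Proposition \ref{pr:parts}, applied to the suspensions of $X$, this is $\ZZ_{(p)}\otimes\pi^{s,\Aone}_{i+v\alpha}X$. Stopping the filtration at $Y_{m_0}$ gives the truncated spectral sequence.
\end{proof}

\subsection{The disconnected spheres}

\begin{proof}[Proof of Proposition \ref{pr:zero}]
For $q=0$, take $\{0,1\}\to\ZZ\to\ZZ$, with second map $m\mapsto\binom m2$. For $q=1$, the suspension map splits the fiber sequence $\Omega\LL(\mathbb A^2\smallsetminus0)\to\Omega\LL\PP^1\to\Gm$. Since $\mathbb A^2\smallsetminus0$ is $\Aone$-equivalent to $\Sigma\Gm^{\wedge2}$, we get $\Omega\LL\Sigma\Gm\simeq\Gm\times\Omega\LL\Sigma\Gm^{\wedge2}$, and we take the second projection.

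Let $q\ge2$. The space $X$ is a sheaf of sets. A section over a connected smooth scheme is either the basepoint or a tuple of units $(u_1,\dots,u_q)$, none of which is identically $1$. In particular $X$ is $\Aone$-invariant, and $X=X_P$. A tuple restricts to the basepoint exactly at the closed points of the divisor $\bigcup_j\{u_j=1\}$.

Suppose that there is a fiber sequence $X\to E_P\to B_P$ as in the statement. The spaces $E_P$ and $B_P$ are $\Aone$-local $H$-spaces, so the cokernel $M$ of $\pi_1E_P\to\pi_1B_P$ is strictly $\Aone$-invariant. The long exact sequence identifies $M$, as a pointed sheaf, with the subsheaf of $X$ that maps to the basepoint of $\pi_0E_P$.

Let $U=\Aone\smallsetminus\{0,1\}$ and $s=(x,1-x,x,\dots,x)\in X(U)$. The class of $s$ in $\pi_1^\Aone(\Sigma X)(U)$ is the image of $[x][1-x]\in\KMW_2(U)=\pi_1^\Aone(\Sigma\Gm^{\wedge2})(U)$ under the homomorphism given by the last $q-2$ coordinates. It is trivial by the Steinberg relation, so $s\in M(U)$. Since $H^1(\Aone,M)=0$, the Mayer--Vietoris sequence gives $f,g\in M(\Gm)$ with $s(x)=f(x)+g(1-x)$.

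Consider $\phi(x,y)=f(x)+g(y)\in M(\Gm^2)\subseteq X(\Gm^2)$. It restricts to $s$ on the line $y=1-x$, and units on $\Gm^2$ are determined by their restrictions to that line. So $\phi=(x,y,x,\dots,x)$. Hence the section $\phi(x,y)-\phi(x',y')$ of $M$ over $U^4$ is the basepoint exactly at the closed points where $(x,y)=(x',y')$. This locus is nonempty of codimension $2$, whereas for a section of $X$ it must be a divisor or everything. This is a contradiction.
\end{proof}

\end{document}
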